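# A short proof of the Ésik–Weil theorem on logically defined tree languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ésik and Weil characterized the tree languages definable with a class of regular Lindström quantifiers by means of block products of preclones. We give a short, self-contained proof. The passage from logic to algebra becomes a single induction in which the free variables stay outside the factor being replaced. It needs no marked alphabets, no relative block products and no structure theory of pseudovarieties. The original statement needs two small corrections. We show that both are necessary, and that our theorem gives the original statement for every class of quantifiers for which that statement is true.

## 1. Introduction

**Known results.** On words, a quantifier corresponds to a block product of monoids, an operation due to Rhodes and Tilson [7]; see [8, 9]. Ésik and Larsen [3] developed this correspondence for regular Lindström quantifiers. Ésik and Weil extended it to finite ranked trees, using their theory of preclones [5]. Their main theorem, announced in [4], is the following.

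> **[6, Theorem 3.7].** Let $\mathcal K$ be a class of recognizable tree languages, and consider the logic with quantifiers $Q_K$ for $K\in\mathcal K$. Suppose that it defines every quotient of a language in $\mathcal K$ and admits relativization. Then a language is definable if and only if its syntactic preclone-generator pair lies in the least pseudovariety that is closed under block products and contains the syntactic pairs of the languages in $\mathcal K$.

The main instances are first-order logic, FO, and its extension by modular quantifiers, FO+MOD. I know of no proof other than the one in [6]. Other algebraic characterizations of tree logics, such as those of Bojańczyk, Straubing and Walukiewicz [2], use different algebras and the wreath product. See [1, §3] for an overview.

**What is new.** The proof in [6] encodes free variables by marking letters. An algebra recognizing the marked trees need not lie in the pseudovariety; only its unmarked part is controlled. This leads to a relative block product, a family of morphisms separating its elements, and a separation theorem for pseudovarieties [6, 1.5, 1.6, 3.3–3.5, 3.9].

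We replace all of this by Lemma 3. It says that a factor containing no assigned node can be replaced by any factor with the same image in a suitable algebra. A newly quantified node cuts the factor into pieces that again contain no assigned node, so the induction goes through without marks.

There are two further simplifications.

- Composing contexts gives both the associativity of the block product and its evaluation formula [6, 3.1, 3.2] in one short computation (Lemma 1).
- The passage from algebra to logic keeps three ideas of [6]: substitution, relativization and an induction for left quotients. It no longer needs the closure of the logic under right quotients, or the description of generated pseudovarieties [6, 1.7].

Lemma 2 is a tree version of one half of the classical block product principle [8, 9]. Lemma 3 is in the spirit of the Feferman–Vaught composition method. The proof takes only definitions from [5, 6].

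**The corrections.** The statement quoted above fails in two ways. First, the atomic formulas can distinguish an empty factor from a nonempty one, so the pseudovariety must be able to do so too. Second, a side condition on quantifiers causes a failure for alphabets with letters that cannot occur. Neither problem affects FO or FO+MOD. Section 6 gives the counterexamples and the exact relation to our statement. The proof itself is in Sections 3–5.

## 2. Definitions and statement

### Trees and contexts

Let $\Sigma$ be a finite ranked alphabet. The set $\Sigma M_k$ of trees of *rank* $k$ consists of the finite ordered $\Sigma$-trees with $k$ additional unlabelled leaves. We call these leaves *ports* and number them from left to right. Ports do not count as nodes. The tree $\mathbf 1$, a single port, is the only tree without nodes.

Plugging $g_1,\dots,g_n$ into the ports of $f\in\Sigma M_n$ gives $f\cdot(g_1,\dots,g_n)$. A *preclone* is a ranked set with an associative composition of this form and a unit $\mathbf 1$, that is, a non-symmetric operad. The trees form the free preclone $\Sigma M$ on $\Sigma$. We write $\mathbf 1^p$ for a list of $p$ units.

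A *$(k,n)$-context* is a tree of rank $k$ in which exactly one vertex, the *hole*, carries an extra $n$-ary symbol $*$. The hole does not count as a node. A context has a unique expression
$$C=u\cdot(\mathbf 1^p,\ *\cdot v,\ \mathbf 1^q),\qquad v=(v_1,\dots,v_n),$$
and we write $C=(u,p,v,q)$. The trees $u,v_1,\dots,v_n$ are its *pieces*. They have rank at most $k+1$.

Substituting $s\in\Sigma M_n$ for the hole gives $C[s]\in\Sigma M_k$. For a language $L\subseteq\Sigma M_k$, put $C^{-1}L=\{s:C[s]\in L\}$. This is a *left quotient* of $L$ if $v=\mathbf 1^n$, and a *right quotient* if $u=\mathbf 1$.

For a node $x$ of a tree $t$, let $t(x)$ be its label, and let $t_x$ be the context obtained by replacing that label with $*$.

For any preclone $T$, let $I_{k,n}(T)$ be the set of tuples $(u,p,v,q)$ with $u\in T_{p+1+q}$ and $v$ an $n$-tuple over $T$ of total rank $k-p-q$. Morphisms act on these piece by piece. Substituting $E=(r,p',w,q')\in I_{n,m}(T)$ for the hole of $D=(u,p,v,q)\in I_{k,n}(T)$ gives
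$$D\circ E=\bigl(u\cdot(\mathbf 1^p,\,r\cdot(v',\mathbf 1,v'''),\,\mathbf 1^q),\ \ p+\operatorname{rank}v',\ \ w\cdot v'',\ \ q+\operatorname{rank}v'''\bigr).$$
Here $v=(v',v'',v''')$, where $v'$ has length $p'$ and $v'''$ has length $q'$.

Morphisms preserve $\circ$. On trees, $\circ$ is associative and has the bare holes $*$ as units. The same is therefore true in $T$, which is an image of a free preclone on a possibly infinite alphabet.

### Pairs and pseudovarieties

A *pair* $(S,A)$, called a finitary $pg$-pair in [6], is a preclone $S$ with every $S_n$ finite, together with a finite generating set $A$. Morphisms of pairs send generators to generators. Likewise, a morphism $\Sigma M\to(S,A)$ must send $\Sigma$ into $A$.

A *sub-pair* is generated by a subset of $A$. A *quotient* is an image $(h(S),h(A))$ under a morphism $h$. The *product* of $(S,A)$ and $(T,B)$ is generated by the sets $A_n\times B_n$. A *pseudovariety* is a class of pairs closed under these three operations and under those inverse limits of sequences that are again pairs.

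A morphism on $\Sigma M$ *recognizes* $L$ if $L$ is a union of its fibres. The *syntactic morphism* $\eta_L$ identifies two trees of equal rank when they belong to the same sets $C^{-1}L$. Its image, with generators $\eta_L(\Sigma)$, is denoted $\operatorname{Syn}(L)$. The language $L$ is *recognizable* if $\operatorname{Syn}(L)$ is a pair.

If $h$ recognizes $L$, then $h(s)=h(s')$ implies $\eta_L(s)=\eta_L(s')$, so $\operatorname{Syn}(L)$ is a quotient of the image of $h$. Hence $\operatorname{Syn}(L)$ belongs to a pseudovariety exactly when a morphism into one of its members recognizes $L$.

Let $\nu:\Sigma M\to N_\Sigma$ be the syntactic morphism of $\{\mathbf 1\}$. It records only the rank of a tree and whether the tree is $\mathbf 1$.

### Block products

For preclones $S,T$ and $k\ge0$, put
$$(S\,\square_k\,T)_n=S_n^{\,I_{k,n}(T)}\times T_n.$$
The unit is $(D\mapsto\mathbf 1,\ \mathbf 1)$. The composite $(F,f)\cdot((G_1,g_1),\dots,(G_n,g_n))$ is $(H,\,f\cdot(g_1,\dots,g_n))$, where
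$$H(D)=F(D\circ E_0)\cdot\bigl(G_1(D\circ E_1),\dots,G_n(D\circ E_n)\bigr),\tag{1}$$
$$E_0=*\cdot(g_1,\dots,g_n),\qquad E_i=f\cdot(g_1,\dots,g_{i-1},*,g_{i+1},\dots,g_n).\tag{2}$$
For $i\ge 1$, the hole of $E_i$ has arity $\operatorname{rank}g_i$. This is the definition of [6, §3.1], where $D\circ E_i$ is called $C_i$.

The pair $(S,A)\,\square_k\,(T,B)$ is generated by the elements $(F,b)$ such that $b\in B$ and $F$ takes its values in $A$. A pseudovariety is *closed* if it is closed under all the operations $\square_k$.

### The logic

Fix a class $\mathcal K$ of recognizable tree languages. Formulas of rank $k$ over $\Sigma$ speak about trees in $\Sigma M_k$, and their variables range over nodes. The atomic formulas are:

- $P_\sigma(x)$: the label of $x$ is $\sigma$;
- $x<y$: $y$ is a proper descendant of $x$;
- $\mathrm{Succ}_i(x,y)$: $y$ is the $i$-th child of $x$;
- $\mathrm{root}(x)$: $x$ is the root;
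- $\mathrm{max}_{i,j}(x)$: the $i$-th child of $x$ is port $j$;
- $\mathrm{left}_j(x)$: exactly $j$ ports lie to the left of the subtree at $x$;
- $\mathrm{right}_j(x)$: exactly $k+1-j$ ports lie to its right.

An atom with an impossible index is false. Formulas are built from atoms with Boolean constants, Boolean connectives and the following quantifiers.

Let $\Delta$ be a ranked alphabet. A family $\langle\varphi_\delta\rangle_{\delta\in\Delta}$ of rank $k$ formulas is *deterministic in $x$* if, in every tree and under every assignment, $\varphi_\delta$ holds for exactly one $\delta$ of the same arity as the node $x$. Given a tree and an assignment of the other free variables, labelling each node with its $\delta$ produces the *characteristic tree*, which lies in $\Delta M_k$. For $K\in\mathcal K$ with $K\subseteq\Delta M_k$, the formula $Q_Kx\,\langle\varphi_\delta\rangle$ says that the characteristic tree belongs to $K$.

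As in [6], the tree $\mathbf 1$ is disregarded. A language, or more generally a property of a tree $t\in\Sigma M_k$ and a tuple of its nodes, is *definable* if a formula expresses it for all $t\ne\mathbf 1$. Demanding agreement on $\mathbf 1$ as well gives the same notion whenever "there is a node" is expressible.

The two hypotheses of the theorem are as follows.

**(Q)** Every left quotient and every right quotient of a language in $\mathcal K$ is definable.

**(R)** Let $L$ be a definable language over $\Sigma$, and let $k\ge0$ and $i\ge1$. For a node $x$ of $t\in\Sigma M_k$, write $t_x=(u,p,v,q)$. Then "$u\in L$" and "$v_i$ exists and lies in $L$" are definable properties of $(t,x)$.

Condition (R) is the relativization property of [6, §2.4]. The formulation there also prescribes the number of ports on each side of the cut. This makes no difference: there are finitely many possibilities, $p$ and $q$ are given by atoms, and the ranks of the $v_i$ are given by (R) with $L=\Sigma M_j$. The treatment of pieces equal to $\mathbf 1$ is also immaterial, since they are detected by $\mathrm{root}(x)$ and $\bigvee_j\mathrm{max}_{i,j}(x)$.

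**Theorem.** *Let $\mathbf W$ be the least closed pseudovariety containing $\operatorname{Syn}(K)$ for all $K\in\mathcal K$ and $N_\Sigma$ for all $\Sigma$.*

*(a) If $L$ is definable, then $\operatorname{Syn}(L)\in\mathbf W$.*

*(b) If (Q) and (R) hold and $\operatorname{Syn}(L)\in\mathbf W$, then $L$ is definable.*

## 3. What a block product computes

**Lemma 1.** *Let $\sigma\mapsto(F_\sigma,b_\sigma)$ be a rank-preserving map from a possibly infinite alphabet $\Sigma$ to $S\,\square_k\,T$. Let $\tau:\Sigma M\to T$ be the morphism extending $\sigma\mapsto b_\sigma$. For $t\in\Sigma M_n$ and $D\in I_{k,n}(T)$, let $t^D$ be $t$ with each node $x$ relabelled by*
$$F_{t(x)}\bigl(D\circ\tau(t_x)\bigr),$$
*and let $\operatorname{val}(t^D)$ be its value in $S$. Then*
$$h(t)=\bigl(D\mapsto\operatorname{val}(t^D),\ \tau(t)\bigr)$$
*extends the given map and preserves the unit and composition.*

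*Proof.* The tree $\mathbf 1$ has no nodes, and the only node of a letter has context $*$. This settles the unit and the letters.

Let $t=f\cdot(g_1,\dots,g_n)$, and form the contexts $E_0,\dots,E_n$ over $\Sigma$ as in (2). A node $x$ of $f$ has $t_x=E_0\circ f_x$, and a node $x$ of $g_i$ has $t_x=E_i\circ(g_i)_x$. With $D_i=D\circ\tau(E_i)$, it follows that
$$t^D=f^{D_0}\cdot\bigl(g_1^{D_1},\dots,g_n^{D_n}\bigr).$$
Applying $\operatorname{val}$ gives (1). ∎

Taking $\Sigma=S\,\square_k\,T$ shows that the block product is a homomorphic image of a preclone, so it is a preclone. In general, $h$ is the unique morphism extending the given map.

For a morphism $\tau$ from $\Sigma M$ to a pair, the *$\tau$-view* of a node $x$ of $t$ is $(t(x),\tau(t_x))$. A *relabelling* is a map $\rho:\Sigma M_n\to\Delta M_n$ that changes only the labels of nodes. It is *$\tau$-local* if the new label of a node is a function of its $\tau$-view. For fixed $n$ there are finitely many views, so there are finitely many $\tau$-local relabellings $\Sigma M_n\to\Delta M_n$.

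**Lemma 2.** *Let $\tau:\Sigma M\to(T,B)$ and $\eta:\Delta M\to(S,A)$ be morphisms, with $\tau$ onto. Let $\rho:\Sigma M_n\to\Delta M_n$ be $\tau$-local. There is a morphism $h:\Sigma M\to(S,A)\,\square_n\,(T,B)$ such that $h(t)$ determines $\eta(\rho(t))$ for $t\in\Sigma M_n$.*

*Proof.* As $\tau$ is onto, each $(\sigma,E)\in\Sigma_m\times I_{n,m}(T)$ is the view of some node. Let $\delta$ be the label that $\rho$ gives to such nodes, and put $F_\sigma(E)=\eta(\delta)$. Apply Lemma 1 with $b_\sigma=\tau(\sigma)$. For $D=*$ we obtain $\operatorname{val}(t^D)=\eta(\rho(t))$. ∎

## 4. From logic to algebra

A *$\mathbf W$-morphism* is a morphism from $\Sigma M$ onto a member of $\mathbf W$. Finitely many $\mathbf W$-morphisms have a common refinement that is a $\mathbf W$-morphism: map into the product and take the image.

Let $\varphi$ be a formula of rank $k$ over $\Sigma$. Call a morphism $\tau$ on $\Sigma M$ *$n$-safe for $\varphi$* if, whenever $s,s'\in\Sigma M_n$ and $\tau(s)=\tau(s')$,
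$$(C[s],\lambda)\models\varphi\iff(C[s'],\lambda)\models\varphi$$
for every $(k,n)$-context $C$ and every assignment $\lambda$ of the free variables **to nodes of $C$**. A refinement of a safe morphism is safe.

**Lemma 3 (replacement).** *For every $\varphi$ and $n$, some $\mathbf W$-morphism is $n$-safe for $\varphi$.*

*Proof.* We use induction on $\varphi$, for all $n$ at once. The list of atomic formulas shows that

> **(A)** if $s\ne\mathbf 1$, an atom whose arguments are nodes of $C$ has the same truth value in $C[s]$ as in the tree $C$.

So $\nu$ is safe for atoms. For Boolean combinations, take a common refinement.

Let $\varphi=Q_Kx\,\langle\varphi_\delta\rangle_{\delta\in\Delta}$. By induction there is a $\mathbf W$-morphism $\tau$ that is $m$-safe for every $\varphi_\delta$ and every $m\le n+1$. Apply Lemma 2, with $\eta=\eta_K$, to each of the finitely many $\tau$-local relabellings $\rho:\Sigma M_n\to\Delta M_n$. As $\mathbf W$ is closed, a common refinement gives a $\mathbf W$-morphism $\theta$ such that, for $s\in\Sigma M_n$, the value $\theta(s)$ determines $\tau(s)$ and all the values $\eta_K(\rho(s))$. We show that $\theta$ is $n$-safe for $\varphi$.

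Fix $C$ and $\lambda$. The characteristic tree of $(C[s],\lambda)$ has the form $C_s[\bar s]$, where $C_s$ and $\bar s$ are relabelled copies of $C$ and $s$.

*The context $C_s$ depends only on $\tau(s)$.* When $x$ is assigned to a node of $C$, all assigned nodes lie in $C$, and $\tau$ is $n$-safe for each $\varphi_\delta$.

*The relabelling $s\mapsto\bar s$ is $\tau$-local.* Suppose that a node $y$ of $s$ and a node $y'$ of $s'$ have the same $\tau$-view. They then have the same label, and
$$s_y=(u,p,v,q),\qquad s'_{y'}=(u',p,v',q),$$
where corresponding pieces have the same image under $\tau$. Start from $C[s]$, with $x$ assigned to $y$. Replace $u$ by $u'$, and then each $v_i$ by $v'_i$, one at a time. Each replaced piece has rank at most $n+1$ and contains no assigned node. By the choice of $\tau$, each step preserves the truth value of every $\varphi_\delta$. We end at $C[s']$, with $x$ assigned to $y'$. So $y$ and $y'$ receive the same label.

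Now suppose $\theta(s)=\theta(s')$. The two claims give $C_s=C_{s'}$ and $\eta_K(\bar s)=\eta_K(\overline{s'})$. Hence $C_s[\bar s]\in K$ if and only if $C_{s'}[\overline{s'}]\in K$, as required. ∎

*Proof of Theorem (a).* Let the sentence $\varphi$ define $L\subseteq\Sigma M_k$. Lemma 3, with $n=k$ and $C=*$, gives a $\mathbf W$-morphism recognizing the set of models of $\varphi$. That set differs from $L$ at most at $\mathbf 1$, so a common refinement with $\nu$ recognizes $L$. ∎

## 5. From algebra to logic

**Lemma 4 (substitution).** *Let $\langle\varphi_\delta\rangle_{\delta\in\Delta}$ be a family of rank $k$ that is deterministic in $x$, and let $L\subseteq\Delta M_k$ be definable. Then "the characteristic tree lies in $L$" is definable.*

*Proof.* Conjoin $\varphi_\delta$ with "$x$ has the arity of $\delta$", which is a disjunction of atoms $P_\sigma(x)$. Now $\varphi_\delta(x)$ says exactly that $x$ is labelled $\delta$ in the characteristic tree.

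Take a sentence defining $L$, written with fresh variables, and replace each $P_\delta(z)$ by $\varphi_\delta(z)$. The other atoms do not depend on labels. By induction, each subformula holds in the characteristic tree exactly when its translation holds in the original tree. In particular, deterministic families remain deterministic. ∎

**Lemma 5.** *If (Q) holds, then $C^{-1}K$ is definable for every $K\in\mathcal K$ and every context $C$.*

*Proof.* If $C=(u,p,v,q)$, then $C^{-1}K$ is a left quotient of the right quotient of $K$ by $*\cdot(\mathbf 1^p,v,\mathbf 1^q)$. That right quotient is definable by (Q). It therefore suffices to show that left quotients preserve definability.

Fix a context $U=u\cdot(\mathbf 1^p,*,\mathbf 1^q)$, where we may assume $u\neq\mathbf 1$. We prove the following by induction on $\varphi$.

> Assign some free variables of $\varphi$ to fixed nodes of $U$, and let the others range over the nodes of $s$. Then "$U[s]\models\varphi$" is a definable property of $s$ and those nodes.

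An atom with all arguments in $U$ is constant, by (A). For atoms with all arguments in $s$, the predicates $P_\sigma$, $<$ and $\mathrm{Succ}_i$ are unchanged, $\mathrm{root}$ becomes false, and the port index $j$ in $\mathrm{max}$, $\mathrm{left}$ and $\mathrm{right}$ becomes $j-p$. A mixed atom is constant, with one exception: $\mathrm{Succ}_i(c,y)$ becomes $\mathrm{root}(y)$ when the hole is the $i$-th child of the node $c$ of $U$. Boolean combinations are immediate.

Let $\varphi=Q_Jx\,\langle\varphi_\delta\rangle$ with $J\in\mathcal K$, and write the characteristic tree of $U[s]$ as $U_s[\bar s]$. We use the induction hypothesis in two ways.

- With $x$ ranging over $s$, it shows that $\bar s$ is the characteristic tree of a deterministic family on $s$.
- With $x$ assigned to each node of $U$ in turn, it shows that "$U_s=U'$" is definable for each of the finitely many relabelled copies $U'$ of $U$.

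Now $U[s]\models\varphi$ is equivalent to
$$\bigvee_{U'}\bigl(U_s=U'\ \wedge\ \bar s\in U'^{-1}J\bigr),$$
which is definable by (Q) and Lemma 4. ∎

*Proof of Theorem (b).* Call a pair *good* if every morphism into it from any $\Sigma M$ has definable fibres. We show that the good pairs form a closed pseudovariety containing the generators of $\mathbf W$. This suffices, because $L$ is a finite union of fibres of $\eta_L$.

*Generators.* Let $K\in\mathcal K$ or $K=\{\mathbf 1\}$. Every set $C^{-1}K$ is definable: by Lemma 5 in the first case, and because it is $\emptyset$ or $\{\mathbf 1\}$ in the second. In each rank, $\eta_K$ has finitely many fibres, so each fibre is a finite Boolean combination of these sets. Any morphism $\Sigma M\to\operatorname{Syn}(K)$ is a letter-to-letter morphism followed by $\eta_K$. Its fibres are therefore definable by Lemma 4.

*Sub-pairs, quotients and products.* A morphism into a sub-pair is a morphism into the pair. A morphism into a quotient lifts letter by letter, and its fibres are finite unions of fibres of the lift. The fibres of a morphism into a product are intersections of fibres of its components.

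*Inverse limits.* Let the pair $(S,A)$ be the inverse limit of a sequence of good pairs. As $S_n$ is finite, some projection $\pi$ is injective on $S_n$. The rank $n$ fibres of a morphism $h$ into $(S,A)$ are then fibres of $\pi h$.

*Block products.* Let $(S,A)$ and $(T,B)$ be good, and let $h:\Sigma M\to(S,A)\,\square_k\,(T,B)$ be a morphism. By Lemma 1, for $t\in\Sigma M_n$ the equation $h(t)=(F,f)$ is the finite conjunction
$$\tau(t)=f\ \wedge\bigwedge_{D\in I_{k,n}(T)}\operatorname{val}(t^D)=F(D).$$
The fibres of $\tau:\Sigma M\to(T,B)$ and of $\operatorname{val}:AM\to(S,A)$ are definable by assumption.

A node $x$ has $\tau$-view $(\sigma,(u,p,v,q))$ exactly when
$$P_\sigma(x)\wedge\mathrm{left}_p(x)\wedge\mathrm{right}_{n+1-q}(x)$$
holds and the pieces of $t_x$ lie in $\tau^{-1}(u),\tau^{-1}(v_1),\tau^{-1}(v_2),\dots$ respectively. By (R), this is definable.

Fix $D$. For $a\in A$, let $\varphi_a(x)$ say that $x$ has one of the finitely many views $(\sigma,E)$ with $F_\sigma(D\circ E)=a$. This family is deterministic, and its characteristic tree is $t^D$. By Lemma 4, the condition $\operatorname{val}(t^D)=F(D)$ is definable. Hence so is the fibre of $h$. ∎

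## 6. Relation to the original statement

This section is not used in the proof. Our statement differs from [6, Theorem 3.7] in two points.

First, [6] uses the least closed pseudovariety $\mathbf V$ containing the pairs $\operatorname{Syn}(K)$ for $K\in\mathcal K$, without adding the $N_\Sigma$.

Second, [6] has an *arity rule*: for $K\subseteq\Delta M_k$, the quantifier $Q_K$ may be used over $\Sigma$ only if $\Delta$ has letters of every arity that $\Sigma$ has. Determinism already forces this for the arities that occur in trees of $\Sigma M_k$. So the rule matters only when some letter occurs in no tree of rank $k$. We have dropped it.

Neither change loses a true instance of the original statement.

**Corollary.** *Let $\mathcal K$ satisfy the hypotheses of [6, Theorem 3.7], with the arity rule in force. The conclusion of that theorem holds if and only if*

1. *every $N_\Sigma$ belongs to $\mathbf V$, and*
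2. *dropping the arity rule makes no new language definable.*

*Proof.* Condition 1 gives $\mathbf V=\mathbf W$. Under condition 2, the hypotheses (Q) and (R) remain true when the rule is dropped. Our theorem then gives the original conclusion.

Conversely, assume that conclusion. The language $\{\mathbf 1\}$ is definable, which gives condition 1. By Theorem (a), a language definable without the rule has its syntactic pair in $\mathbf W=\mathbf V$. It is therefore definable with the rule, which gives condition 2. ∎

A *Boolean alphabet* has two letters $0_m,1_m$ for each $m$ in a finite set of arities. The logic FO is given by the languages "some node carries a letter $1_m$", over all Boolean alphabets and in all ranks. The logic FO+MOD adds the languages that count such nodes modulo an integer.

Both conditions hold for these two logics. Sending each $m$-ary letter to $1_m$ shows that $\{\mathbf 1\}$ is recognized in $\mathbf V$. The arity rule can always be met by enlarging the Boolean alphabet.

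In general, each condition can fail.

**Example 1: condition 1 fails.** Let $\mathcal K$ consist of the languages "an odd number of nodes carry a letter $1_m$", over all Boolean alphabets and in all ranks. This gives the logic of the quantifier $\oplus y$, read "for an odd number of $y$". A quotient of a language in $\mathcal K$ is such a language or its complement, so (Q) holds.

For (R), note that $\oplus$ acts as $\exists$ when there is at most one witness. Put
$$B_i(x,y):=\mathrm{Succ}_i(x,y)\vee\oplus z\,\bigl(\mathrm{Succ}_i(x,z)\wedge z<y\bigr),$$
$$x\prec y:=\oplus z\bigvee_{i<j}\bigl(B_i(z,x)\wedge B_j(z,y)\bigr).$$
Then $B_i(x,y)$ says that $y$ lies in the piece $v_i$ of $t_x$, and $x\prec y$ says that $x$ lies to the left of $y$. The nodes of the piece $u$ are those satisfying $y<x\vee y\prec x\vee x\prec y$.

To relativize a sentence to a piece other than $\mathbf 1$, restrict its quantifiers to that piece. Split into cases according to the numbers of ports on each side of the subtree at $x$ (for $u$) or at its $i$-th child (for $v_i$). These cases are definable and determine the rank of the piece. The atoms $P_\sigma$, $<$ and $\mathrm{Succ}_j$ are unchanged, and the others are translated as follows.

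- In $v_i$, the atom $\mathrm{root}(y)$ becomes $\mathrm{Succ}_i(x,y)$, and port indices shift by a constant.
- In $u$, the root is unchanged, and the ports below $x$ are replaced by one new port. This port is the $j$-th child of $y$ exactly when $\mathrm{Succ}_j(y,x)$. It lies to the left or right of the subtree at $y$ exactly when $x\prec y$ or $y\prec x$, respectively. This expresses $\mathrm{max}$, $\mathrm{left}$ and $\mathrm{right}$.

So (R) holds.

The pairs $(S,A)$ whose finite monoid $S_1$ is a group, or equivalently has no idempotent other than $\mathbf 1$, form a pseudovariety. It contains $\operatorname{Syn}(K)$ for each $K\in\mathcal K$, since $\eta_K(s\cdot s)=\mathbf 1$ for every $s$ of rank 1.

This pseudovariety is closed. Let $(F,f)$ be a rank 1 idempotent in a block product of two of its members. Then $f=\mathbf 1$, so (1) gives $F(D)=F(D)\cdot F(D)$, and hence $F(D)=\mathbf 1$ for all $D$.

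Thus every member of $\mathbf V$ has a group in rank 1. But take a unary letter $a$ and a constant $c$. The sentence $\oplus x\,(\mathrm{root}(x)\wedge P_a(x))$ defines the rank 0 language $\{a^nc:n\ge1\}$, whose syntactic pair satisfies $a\cdot a=a\ne\mathbf 1$. The original statement therefore fails for $\mathcal K$. No $N_\Sigma$ with a unary letter lies in $\mathbf V$, for the same reason.

The faulty step in [6] is Example 2.14, which asserts that atomic formulas cannot distinguish unmarked factors of equal rank. The predicates $\mathrm{Succ}$, $\mathrm{root}$ and $\mathrm{max}$ distinguish $\mathbf 1$ from the others.

**Example 2: condition 2 fails.** Let $\mathcal K$ consist of the languages giving FO, together with the parity language over the purely unary Boolean alphabet. Under the arity rule, the logic is FO with parity over purely unary alphabets, and FO over all others. Conditions (Q) and (R) hold as in Example 1, with $\exists$ in place of $\oplus$ in the auxiliary formulas.

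Let $\Sigma$ consist of a unary letter $a$ and one binary letter. Then $\Sigma M_1=a^*$. The language $(aa)^*$ is not first-order definable [8], but it becomes definable when the rule is dropped.
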